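\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Kth}{\mathbb K}
\newcommand{\Ko}{{}^{\circ}\mathbb K}
\newcommand{\Kh}{\widehat{\mathbb K}}
\newcommand{\Kc}{\check{\mathbb K}}
\newcommand{\Kk}{\mathbb K\mathbb U}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Rh}{\widehat R}
\newcommand{\E}{\mathbf E}
\newcommand{\gC}{\mathcal S}
\newcommand{\Fa}{\mathfrak F}
\newcommand{\Xb}{\overline X}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\holim}{holim}

\begin{document}
\pagestyle{plain}

\title{The representation ring of a Kac-Moody group and the K-theory of its building}
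\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(A)$ be the classifying space for proper actions of the unitary form of a Kac-Moody group. For $A$ of compact type, Kitchloo identified the reduced Dominant K-theory of $X(A)$, as an abelian group, with the Grothendieck group of integrable highest weight representations. We prove a multiplicative form of this theorem for every generalized Cartan matrix. The ring of positive energy representations is the Grothendieck ring of positive energy equivariant vector bundles on $X(A)$, and it is also the completed Dominant K-theory of $X(A)$. Kitchloo's isomorphism is multiplication by a Thom class, and in this form it holds in all types. We also determine the cup product in uncompleted Dominant K-theory, in terms of Demazure modules. As an application, we show that the reduced Dominant K-theory of $\mathrm E_{10}$ restricts to zero on the real form.
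\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
For a compact Lie group $G$, the classifying space for proper actions is a point, and an equivariant vector bundle over a point is a representation. The equivariant K-theory of this classifying space is therefore the representation ring of $G$, and the cup product is the tensor product. In this paper we prove the corresponding statement for the unitary form $K(A)$ of an arbitrary complex Kac-Moody group.

\medskip
\noindent
Kitchloo \cite{Ki1} showed that the classifying space for proper $K(A)$-actions is a building $X(A)$, and he used the integrable highest weight representations to define a cohomology theory called Dominant K-theory. His main theorem concerns symmetrizable matrices of compact type, that is, those whose proper principal submatrices are all of finite type. It identifies the reduced Dominant K-theory of $X(A)$ with the Grothendieck group of integrable highest weight representations. In the affine case this is a form of the theorem of Freed, Hopkins and Teleman \cite{FHT}. The identification is only additive. It does not see the tensor product, and the classes it produces multiply to zero.

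\medskip
\noindent
We supply the multiplicative structure, and remove the hypotheses on $A$, in three steps. First, a tensor product of two highest weight representations is usually an infinite sum, so the representation ring has to be completed. We show that this ring is the K-theory of $X(A)$, once infinite dimensional bundles of positive energy are allowed. Second, we show that a compactly supported K-theory of the building is a free module of rank one over this ring. Multiplication by the generator extends Kitchloo's isomorphism to all Kac-Moody groups, and its effect on highest weight representations is the Weyl-Kac character formula. Third, we determine the ring structure of the original, uncompleted theory on $X(A)$, by constructing all of its classes from Demazure modules. These explicit classes settle a question about the real form of $\mathrm E_{10}$ left open in \cite[\S 8]{Ki1}.

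\medskip
\noindent
The closest earlier work concerns loop groups. Completions of K-theory along the energy circle were introduced by Kitchloo and Morava \cite{KM}, and a holomorphic version of Dominant K-theory appears in \cite{Ki2}. Luecke \cite{Lu} constructed an integral completed theory whose degree zero part, for a connected compact group at a fixed positive level, is the Grothendieck group of positive energy representations of the loop group. This is the affine, additive precursor of Theorem \ref{A}. The view of the Dirac family as a Thom homomorphism comes from \cite{FHT}. Beyond compact type, \cite{Ki1} computes the groups for the extended compact type. Our method of splitting a coefficient system by a basis adapted to descent sets is that of Davis, Dymara, Januszkiewicz and Okun \cite{DDJO}, who used it to compute the compactly supported cohomology of the Davis complex (see also \cite{D}). The use of obstruction theory for bundles on a proper complex follows L\"uck and Oliver \cite{LO}.

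\subsection*{Organization of the paper}
Section 2 gives the background and states the results. Section 3 contains the combinatorics of weights, and Section 4 constructs Dominant K-theory and its completions for all $A$. The three main theorems are proved in Sections 5, 6 and 7. Section 8 recovers the theorem of \cite{Ki1}, shows that two naive strengthenings of our results are false, and treats $\mathrm E_{10}$.

\section{Background and Statement of Results}

\noindent
Let $A=(a_{i,j})_{i,j\in I}$ be a generalized Cartan matrix of size $n+1$. As in \cite{Ki1} we leave aside the finite type. Nothing else is assumed; in particular $A$ need not be symmetrizable. Our references for the Lie theory are \cite{Kac,Ku}.

\medskip
\noindent
The Lie algebra $\mathfrak g(A)$ has Cartan subalgebra $\mathfrak h$, Borel subalgebra $\mathfrak b$, generators $e_i,f_i$, coroots $h_i$, and linearly independent simple roots $\alpha_i$. The unitary form $K(A)$ has maximal torus $T$, weight lattice $P$, and Weyl group $W$ generated by reflections $r_i$. We fix fundamental weights $\omega_i\in P$, and a weight $\rho$ with $\rho(h_i)=1$ for all $i$. For $J\subseteq I$, let $W_J\subseteq W$ be the standard parabolic subgroup and $K_J\supseteq T$ the unitary Levi factor. The set $J$ is \emph{spherical} if $W_J$ is finite, in which case $K_J$ is a compact Lie group. The poset of spherical subsets is denoted by $\gC$.

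\medskip
\noindent
Write $\mu\le\nu$ if $\nu-\mu$ is a sum of simple roots. Call $\mu$ \emph{$J$-dominant} if $\mu(h_j)\ge0$ for all $j\in J$. Let $D$ be the set of $I$-dominant weights, and put $D_+=D+\rho$. Let $\Lambda=W\cdot D$ be the set of weights in the Tits cone, and let $\Lambda^\circ\subset\Lambda$ consist of those with finite stabilizer. For $\mu\in\Lambda$, the dominant weight in its orbit is denoted by $\mu^+$. For any $\mu\in P$ we set
\[ I_\mu=\{i\in I\mid \mu(h_i)>0\},\qquad N_\mu=I-I_\mu. \]
Functions $f:P\to\Z$ are written as series $\sum f(\mu)e^\mu$.

\begin{defn}
A set $\Omega\subseteq\Lambda$ is \emph{bounded} if there are $\gamma_1,\dots,\gamma_s\in P$ such that every $\mu\in\Omega$ satisfies $\mu^+\le\gamma_k$ for some $k$. It is \emph{thin} if it is bounded, lies in $\Lambda^\circ$, and meets each $W$-orbit in a finite set.
\end{defn}

\noindent
A \emph{positive energy representation} is an integrable $\mathfrak g(A)$-module with finite dimensional weight spaces, whose weights lie in $P$ and below finitely many fixed weights. For $\lambda\in D$, let $L_\lambda$ be the maximal integrable module of highest weight $\lambda$. The Weyl-Kac formula
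\begin{equation}\label{WK}
\ch L_\lambda\cdot\sum_{w\in W}(-1)^{l(w)}e^{w\rho}=\sum_{w\in W}(-1)^{l(w)}e^{w(\lambda+\rho)}
\end{equation}
holds for every $A$, by theorems of Kumar and Mathieu \cite[Theorem 8.3.1]{Ku}, \cite{Ma}.

The \emph{representation ring} $\Rh(A)$ is the ring of differences of characters of positive energy representations. The subgroup of finite combinations of the $\ch L_\lambda$ is denoted by $R(A)$. If $A$ is symmetrizable, then $L_\lambda$ is irreducible and positive energy representations are completely reducible \cite[Chapter 10]{Kac}. In that case $\Rh(A)$ is their Grothendieck ring in the usual sense, and $R(A)$ is the Grothendieck group considered in \cite{Ki1}.

\medskip
\noindent
{\bf Buildings.}
A \emph{mirrored complex} is a finite regular CW complex $Q$ with subcomplexes $Q_i$, $i\in I$. Put
\[ Q_J=\bigcap_{j\in J}Q_j,\qquad Q^J=\bigcup_{j\in J}Q_j, \]
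with $Q_\varnothing=Q$ and $Q^\varnothing=\varnothing$. The \emph{type} $J(\sigma)$ of a point or cell $\sigma$ is the set of $j$ with $\sigma\subseteq Q_j$. Let $Z(Q)$ be the $K(A)$-space obtained from $K(A)\times Q$ by identifying $(g,x)$ with $(gk,x)$ for $k\in K_{J(x)}$. A pair $(Q,Q')$, where $Q'$ is a subcomplex, is \emph{proper} if all cells outside $Q'$ have spherical type.

Let $\Delta$ be the $n$-simplex, with its facets as mirrors, and let $\Delta_\infty$ be the union of its faces of non-spherical type. Let $F=|\gC|$ be the subcomplex of the barycentric subdivision spanned by the barycenters of the faces $\Delta_J$ with $J\in\gC$. It has dimension $d=\max\{|J| : J\in\gC\}$, and $F_J$ is a cone for every $J\in\gC$. We set
\[ X(A)=Z(F),\qquad \Xb(A)=Z(\Delta),\qquad X_\infty(A)=Z(\Delta_\infty). \]
By \cite[\S3]{Ki1}, $X(A)$ is the classifying space for proper actions. The space $\Xb(A)$ is the full Tits building, and $X_\infty(A)$ is the set of its points with non-compact stabilizer. So the cohomology of the pair $(\Xb(A),X_\infty(A))$ is that of the proper part of the building, with supports compact modulo $K(A)$. In compact type, $\Xb(A)=X(A)$ and $X_\infty(A)$ is empty. Collapsing $\partial\Delta$ gives the pinch map
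\[ \pi:(\Xb(A),X_\infty(A))\longrightarrow (K(A)_+\wedge_TS^n,\ast). \]

\noindent
An equivariant bundle over $X(A)$ is determined by its restriction to the fundamental domain $F$, and we take this as the definition.

\begin{defn}
A \emph{positive energy bundle} on $X(A)$ is a direct sum $E=\bigoplus_{\nu\in P}E_\nu$ of complex vector bundles of finite rank over $F$, with $E_\nu=0$ unless $\nu$ lies below one of finitely many fixed weights. For each $J\in\gC$, it carries a fiberwise $K_J$-action over $F_J$ which makes it a direct sum of $K_J$-vector bundles of finite rank. These actions are compatible under restriction, and $T$ acts on $E_\nu$ through $\nu$.
\end{defn}

\noindent
A positive energy representation $V$ gives the constant bundle $X(A)\times V$.

\medskip
\noindent
{\bf Dominant K-theory.}
For symmetrizable $A$, let $\mathcal H$ be the Hilbert sum of countably many copies of each $L_\lambda$. Dominant K-theory $\Kth^*$ is represented by the ring spectrum $\Kk$ of Fredholm operators on $\mathcal H$ \cite[\S2]{Ki1}. We omit the group $K(A)$ from the notation, and write $\beta$ for the Bott class. The reduced theory $\tilde\Kth^*(X(A))$ is the kernel of restriction to an orbit $K(A)/T$.

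\begin{thm}[{Kitchloo \cite[\S5]{Ki1}}]\label{Kit}
Let $A$ be symmetrizable and of compact type. Then $\tilde\Kth^*(X(A))$ is the free $\Z[\beta^{\pm1}]$-module on the classes $\pi^*(e^{\lambda+\rho})$, $\lambda\in D$, which have degree $n$.
\end{thm}

\noindent
A class in $\Kth^0(K(A)/K_J)$ is a virtual $K_J$-module with finitely many weights, all in $\Lambda$. In Section 4 we construct, for every $A$, one theory for each of the following four families of sets of weights:
\[
\begin{array}{ll}
\Kth^*: \ \text{finite subsets of }\Lambda, \qquad & \Kh^*: \ \text{bounded sets},\\[2pt]
\Ko^*: \ \text{finite subsets of }\Lambda^\circ, & \Kc^*: \ \text{thin sets}.
\end{array}
\]
The first agrees with the theory of \cite{Ki1} whenever the latter is defined. In the affine case, $\Ko^*$ is its part of positive level. The theories $\Kth^*$ and $\Kh^*$ are multiplicative, and $\Kc^*$ is a module over $\Kh^*$. Our first theorem is proved in Section 5.

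\begin{thm}\label{A}
For every $A$, the assignment $V\mapsto X(A)\times V$ induces an isomorphism of rings from $\Rh(A)$ to the Grothendieck ring of positive energy bundles on $X(A)$. It also induces an isomorphism of graded rings
\[ \Rh(A)[\beta^{\pm1}]\;\cong\;\Kh^*(X(A)), \]
with $\Rh(A)$ in degree zero.
\end{thm}

\noindent
The second theorem, proved in Section 6, contains Theorem \ref{Kit}.

\begin{thm}\label{B}
For every $A$, the group $\Kc^*(\Xb(A),X_\infty(A))$ is a free module of rank one over $\Rh(A)[\beta^{\pm1}]$, on the class $\theta=\pi^*(e^\rho)$ of degree $n$. Moreover,
\[ L_\lambda\cdot\theta=\pi^*(e^{\lambda+\rho})\qquad\text{for all }\lambda\in D. \]
The uncompleted group $\Ko^*(\Xb(A),X_\infty(A))$ embeds in this module, and multiplication by $\theta$ restricts to an isomorphism
\[ R(A)[\beta^{\pm1}]\;\cong\;\Ko^{*+n}(\Xb(A),X_\infty(A)). \]
In compact type, $\Ko^*(\Xb(A),X_\infty(A))=\tilde\Kth^*(X(A))$.
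\end{thm}

\noindent
For $\mu\in\Lambda$, let $v_\mu$ span the $\mu$-weight space of $L_{\mu^+}$. The \emph{Demazure module} $M_\mu=U(\mathfrak b)v_\mu$ is finite dimensional, and it is stable under $K_{N_\mu}$. The characters of these modules form a basis of $\Z[\Lambda]$, so we may define integers $c_{\mu,\nu}^\kappa$ by
\[ \ch M_\mu\cdot\ch M_\nu=\sum_\kappa c^\kappa_{\mu,\nu}\,\ch M_\kappa. \]
We will see that $c^\kappa_{\mu,\nu}=0$ unless $I_\kappa\subseteq I_\mu\cup I_\nu$. Let $\KU^*$ denote ordinary complex K-theory. In Section 7 we prove:

\begin{thm}\label{C}
For every $A$, multiplication by the Demazure modules gives an isomorphism
\[ \bigoplus_{\mu\in\Lambda}\KU^*(F,F^{I_\mu})\longrightarrow\Kth^*(X(A)),\qquad (\xi_\mu)\longmapsto\sum_\mu\xi_\mu\cdot M_\mu. \]
The cup product is given by
\[ (\xi\cdot M_\mu)(\eta\cdot M_\nu)=\sum_\kappa c_{\mu,\nu}^\kappa\,(\xi\eta)_\kappa\cdot M_\kappa, \]
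where $(\xi\eta)_\kappa$ is the image of $\xi\eta\in\KU^*(F,F^{I_\mu\cup I_\nu})$ in $\KU^*(F,F^{I_\kappa})$.
\end{thm}

\noindent
Let $K^\R\subset K(A)$ and $K_J^\R\subset K_J$ be the subgroups fixed by complex conjugation. Let $X^\R(A)$ be the $K^\R$-space built from $F$ and the groups $K^\R_J$ in the same way as $X(A)$. The behaviour of the following map is the question left open in \cite[\S8]{Ki1}.

\begin{cor}\label{E10}
For $A=\mathrm E_{10}$, the restriction map from $\Kth^*(X(A))$ to the $K^\R$-equivariant Dominant K-theory of $X^\R(A)$ vanishes on $\tilde\Kth^*(X(A))$. Its image consists of the multiples of the unit by $\Z[\beta^{\pm1}]$.
\end{cor}

\section{Structure of the dominant characters}

\noindent
We use the following facts from \cite[Proposition 3.12]{Kac}, applied to $A$, its submatrices and their transposes. If $\mu$ is $N$-dominant, then $w\mu\le\mu$ for all $w\in W_N$, and the stabilizer of $\mu$ in $W_N$ is generated by the reflections $r_j$ that it contains. The Tits cone is a convex cone, and $\Lambda^\circ$ is the set of weights in its interior. It follows that
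\begin{equation}\label{sums}
\Lambda+\Lambda\subseteq\Lambda,\qquad \Lambda^\circ+\Lambda\subseteq\Lambda^\circ,\qquad (\mu+\nu)^+\le\mu^++\nu^+.
\end{equation}

\noindent
Intervals for the order $\le$ are finite. So if a $W$-invariant set lies below finitely many weights, each of its orbits has a maximal element, which is necessarily dominant. Such a set is therefore a bounded subset of $\Lambda$. In particular, the weights $\nu$ of $L_\lambda$ lie in $\Lambda$ and satisfy $\nu^+\le\lambda$. Removing maximal terms one at a time, we also see that a $W$-invariant function with bounded support is uniquely a sum $\sum m_\lambda\ch L_\lambda$, where the $m_\lambda$ have bounded support. Hence
\begin{equation}\label{Rhat}
\Rh(A)=\{\,W\text{-invariant functions with bounded support}\,\}.
\end{equation}

\begin{claim}\label{orbits}
Let $\mu\in\Lambda$.

\noindent
{\rm(a)} The orbit $W_{N_\mu}\mu$ is finite and consists of weights $\ge\mu$. The set $I_{-\mu}=\{i\mid\mu(h_i)<0\}$ is spherical. If $\mu\in\Lambda^\circ$, then $N_\mu$ is spherical.

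\noindent
{\rm(b)} If $N$ is a connected, non-spherical subdiagram and $W_N\mu$ is finite, then $\mu(h_j)=0$ for all $j\in N$.
\end{claim}

\begin{proof}
(a) The weight $-\mu$ is $N_\mu$-dominant, so the orbit lies in the finite interval between $\mu$ and $\mu^+$. The subgroup $W_{I_{-\mu}}$ of $W_{N_\mu}$ acts freely on the orbit of $\mu$, so it is finite. If $\mu$ has finite stabilizer, then $W_{N_\mu}$ itself is finite.

(b) Let $\nu$ be maximal and $\nu'$ minimal in $W_N\mu$. Then $\nu(h_j)\ge0\ge\nu'(h_j)$ for $j\in N$, and $\nu-\nu'=\sum_{j\in N}u_j\alpha_j$ with $u\ge0$. Thus $A_Nu\ge0$, where $A_N$ is the submatrix on $N$. This matrix is indecomposable of affine or indefinite type, so $A_Nu=0$ by \cite[Theorem 4.3]{Kac}. Hence $\nu(h_j)=\nu'(h_j)=0$ for $j\in N$, and $\mu=\nu$.
\end{proof}

\noindent
For $N\subseteq I$, an \emph{$N$-module} is a finite dimensional module over the subalgebra generated by $\mathfrak h$ and the $e_j,f_j$ with $j\in N$, which is a sum of weight spaces with weights in $\Lambda$. By Claim \ref{orbits}(b), the generators in the non-spherical components of $N$ act on it by zero. So an $N$-module is a representation of a compact Levi factor. In particular, \emph{it is completely reducible and determined by its character}. For $J\in\gC$, let $L_J(\mu)$ be the irreducible $K_J$-module of highest weight $\mu$.

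\begin{claim}\label{extremal}
Let $\mu\in\Lambda$.

\noindent
{\rm(a)} If $\mu(h_j)\ge0$ then $e_jv_\mu=0$. If $\mu(h_j)\le0$ then $f_jv_\mu=0$.

\noindent
{\rm(b)} If $J\in\gC$ and $\mu$ is $J$-dominant, then $L_J(\mu)$ occurs in $L_{\mu^+}$. Its weights $\nu$ lie in $\Lambda$ and satisfy $\nu^+\le\mu^+$. They lie in $\Lambda^\circ$ if $\mu$ does.

\noindent
{\rm(c)} $M_\mu$ is an $N_\mu$-module, and $\ch M_\mu-e^\mu$ is supported on weights $\nu>\mu$ with $\nu^+\le\mu^+$.
\end{claim}

\begin{proof}
Write $\mu=w\mu^+$. One of the weights $\mu^+\pm w^{-1}\alpha_j$ exceeds $\mu^+$, so one of $\mu\pm\alpha_j$ is not a weight of $L_{\mu^+}$. Hence $e_j$ or $f_j$ kills $v_\mu$, and (a) follows from the representation theory of $\mathfrak{sl}_2$.

In (b), the vector $v_\mu$ generates $L_J(\mu)$. The weights of this module lie in the convex hull of $W_J\mu$, which gives the last statement.

In (c), the weights of $M_\mu$ lie between $\mu$ and $\mu^+$, so $M_\mu$ is finite dimensional. For $j\in N_\mu$, the space $\mathfrak b\oplus\C f_j$ is a subalgebra and $f_jv_\mu=0$. So $M_\mu$ is stable under $f_j$, by the Poincar\'e-Birkhoff-Witt theorem.
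\end{proof}

\noindent
Let $\Fa$ be one of the four families of Section 2, and let $R_\Fa$ be the $W$-module of functions with support in $\Fa$.

\begin{claim}\label{supports}
{\rm(a)} For $J\in\gC$, the elements of $R_\Fa^{W_J}$ are exactly the sums $\sum a_\mu\ch L_J(\mu)$ for which $\{\mu\mid a_\mu\ne0\}$ belongs to $\Fa$. The coefficients $a_\mu$ are unique.

\noindent
{\rm(b)} The sum of two bounded sets is bounded, and each weight arises from only finitely many pairs. The sum of a bounded set and a thin set is thin.
\end{claim}

\begin{proof}
Given $\nu\in P$, a bounded set contains only finitely many $\mu\ge\nu$, and a thin set contains only finitely many $\mu$ with $\mu^+\ge\nu$.

(a) By these remarks and Claim \ref{extremal}(b), if $\mu$ runs over a set in $\Fa$, then the weights of the modules $L_J(\mu)$ form a set in $\Fa$, and each of them occurs for only finitely many $\mu$. So the sums in question lie in $R_\Fa^{W_J}$. Conversely, an invariant function is a sum of $W_J$-orbit sums. The orbit sum of a $J$-dominant weight $\mu$ is a finite combination of characters $\ch L_J(\nu)$, with $\nu$ a weight of $L_J(\mu)$. Uniqueness follows by considering a maximal $\mu$ with $a_\mu\neq0$.

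(b) The first statement follows from \eqref{sums} and the finiteness of intervals. Now let $\Omega$ be thin, let $\Omega'$ be bounded by $\gamma_1,\dots,\gamma_s$, and fix $\nu\in D$. If $w\nu=\mu+\eta$ with $\mu\in\Omega$ and $\eta\in\Omega'$, then for some $k$
\[ \mu^+\ \ge\ w^{-1}\mu\ =\ \nu-w^{-1}\eta\ \ge\ \nu-\gamma_k. \]
This leaves finitely many choices for $\mu$, and for each of them finitely many for $w^{-1}\mu$. As $\mu$ has finite stabilizer, there are finitely many choices for $w$. Finally, $\Omega+\Omega'\subseteq\Lambda^\circ$ by \eqref{sums}.
\end{proof}

\noindent
The next lemma is a version for weights of the basis lemma in \cite{DDJO}.

\begin{lemma}\label{basis}
Let $\Omega\subseteq\Lambda$ be $W$-invariant. For each $\mu\in\Omega$, let $b_\mu\in\Z[\Omega]$ be a $W_{N_\mu}$-invariant element such that $b_\mu-e^\mu$ is supported on weights $\nu>\mu$ with $\nu^+\le\mu^+$. Then for every $N\subseteq I$, the elements $b_\mu$ with $N\subseteq N_\mu$ form a basis of $\Z[\Omega]^{W_N}$.
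\end{lemma}

\begin{proof}
Write $\nu\preceq\mu$ if $\nu\ge\mu$ and $\nu^+\le\mu^+$. This is a partial order, and the weights $\nu\preceq\mu$ lie in the finite interval between $\mu$ and $\mu^+$. So the $b_\mu$ form a basis of $\Z[\Omega]$, by triangularity.

Let $f=\sum a_\mu b_\mu$ be $W_N$-invariant. Subtracting invariant terms, we may assume that $a_\mu=0$ whenever $N\subseteq N_\mu$. If $f\neq0$, choose $\mu$ minimal for $\le$ with $a_\mu\ne0$. Then $\mu$ is a minimal element of the support of $f$. But $\mu(h_j)>0$ for some $j\in N$, and so $r_j\mu<\mu$ also lies in the support. This contradiction shows that $f=0$.
\end{proof}

\noindent
Let $(Q,Q')$ be a proper pair and $R$ a $W$-module. The cellular cochains $c\in C^*(Q,Q';R)$ with $c(\sigma)\in R^{W_{J(\sigma)}}$ form a subcomplex, because the type of a face of $\sigma$ contains $J(\sigma)$. We denote its cohomology by $H^*_W(Q,Q';R)$.

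Note also that $F^J$ is contractible when $J$ is nonempty and spherical. Indeed, it is the union of the subcomplexes $F_j$, $j\in J$, and every intersection of these is a cone.

\begin{lemma}\label{acyclic}
Let $\Omega\subseteq\Lambda$ be $W$-invariant, and let $\Z^\Omega$ be the module of all functions $\Omega\to\Z$. Then $H^p_W(F;\Z^\Omega)$ vanishes for $p>0$, and it equals $(\Z^\Omega)^W$ for $p=0$.
\end{lemma}

\begin{proof}
The complex is a product over the orbits in $\Omega$, so we may assume that $\Omega=W\lambda$ with $\lambda\in D$. For $\mu\in\Omega$, let $c_\mu$ be the characteristic function of the orbit of $\mu$ under $W_{I-I_{-\mu}}$. It takes the value $1$ at $\mu$, and it is supported on weights $\le\mu$. Only finitely many elements of $\Omega$ lie above a given one. So every $f\in\Z^\Omega$ is uniquely a possibly infinite sum $\sum a_\mu c_\mu$.

We claim that $f$ is $W_J$-invariant if and only if $a_\mu=0$ whenever $J$ meets $I_{-\mu}$. The terms with $J\cap I_{-\mu}=\varnothing$ are invariant, so we may subtract them. If the remainder is nonzero, a maximal $\mu$ with $a_\mu\ne0$ is maximal in its support. But $r_j\mu>\mu$ for some $j\in J$, so the remainder is not invariant. This proves the claim.

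Our complex is therefore the product over $\mu\in\Omega$ of the complexes $C^*(F,F^{I_{-\mu}};\Z)$. If $\mu\ne\lambda$, then $I_{-\mu}$ is nonempty, and it is spherical by Claim \ref{orbits}(a). So this factor is acyclic. The factor for $\mu=\lambda$ contributes the multiples of the constant function $c_\lambda$ in degree zero.
\end{proof}

\begin{lemma}\label{top}
Let $\lambda\in D\cap\Lambda^\circ$. The groups $H^p_W(\Delta,\Delta_\infty;\Z[W\lambda])$ vanish unless $\lambda\in D_+$ and $p=n$. In that case, the map $f\mapsto\sum_w(-1)^{l(w)}f(w\lambda)$ on top dimensional cochains induces an isomorphism onto $\Z$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{basis} to $\Omega=W\lambda$, with $b_\mu$ the characteristic function of the finite set $W_{N_\mu}\mu$. The complex becomes
\[ \bigoplus_{\mu\in W\lambda}C^*(\Delta,\Delta_\infty\cup\Delta^{I_\mu};\Z). \]
Since $N_\mu$ is spherical, the complement of $\Delta_\infty\cup\Delta^{I_\mu}$ is the union of the open faces of type $J\subseteq N_\mu$. This is homeomorphic to $\R^{n-k}\times[0,\infty)^k$ with $k=|N_\mu|$. Its compactly supported cohomology vanishes unless $k=0$, that is, unless $\mu=\lambda\in D_+$. In that case we get $\Z$ in degree $n$, generated by $e^\lambda$. The alternating sum sends $e^\lambda$ to $1$. It kills coboundaries, because these are sums of functions each invariant under some $r_j$.
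\end{proof}

\section{Dominant K-theory and its completions}

\noindent
We give a construction that does not use an invariant inner product on $L_\lambda$, and so applies to every $A$.

Fix one of the four families $\Fa$. For $J\in\gC$, consider the $K_J$-modules that are direct sums of irreducibles, have finite dimensional weight spaces, and have their set of weights in $\Fa$. They form a groupoid $\mathcal V_\Fa(J)$, whose sets of isomorphisms we topologize by convergence on each weight space. It is symmetric monoidal under direct sum, and restriction makes it a contravariant functor of $J$. By Claim \ref{supports}(b), the tensor product is defined and continuous for finite supports and for bounded supports, and it pairs bounded supports with thin ones. Finite dimensional vector spaces act in all four cases.

Multiplicative infinite loop space theory \cite{EM} turns $\mathcal V_\Fa$ into a diagram of modules over connective complex K-theory. Inverting $\beta$, we obtain a diagram $\E_\Fa$ of $\KU$-modules, contravariant on $\gC$. For finite and for bounded supports, it is a diagram of commutative $\KU$-algebras. The diagram for thin supports is a module over the one for bounded supports.

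\begin{claim}\label{coeff}
The character gives an isomorphism $\pi_*\E_\Fa(J)\cong R_\Fa^{W_J}[\beta^{\pm1}]$, compatible with restriction and products.
\end{claim}

\begin{proof}
An object is determined by the multiplicities $m_\mu$ of the modules $L_J(\mu)$, and its automorphism group is $\prod_\mu GL(m_\mu,\C)$ with the product topology. These groups are connected, so the components of the classifying space are simply connected. By the group completion theorem \cite{MS}, the group completion is then the telescope of the maps that add an object. For $p>0$, its $p$-th homotopy group is the colimit of the groups $\prod_\mu\pi_{p-1}GL(m_\mu,\C)$, taken over all multiplicity functions with support in $\Fa$.

For fixed $p$, all nontrivial factors are in the stable range once the nonzero $m_\mu$ are at least $p$. So the colimit is the group of functions of the $J$-dominant weight $\mu$, with support in $\Fa$ and values in $\pi_{p-1}GL(\infty,\C)$. In degree zero we get the integer valued functions with support in $\Fa$. Multiplication by $\beta$ acts on each isotypic component separately, so it is an isomorphism in degrees $\geq 0$. Now apply Claim \ref{supports}(a).
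\end{proof}

\noindent
A mirrored complex gives a contravariant diagram $Q_\bullet:J\mapsto Q_J$ on $\gC$. For any contravariant diagram of spectra $\E$, set
\[ \E^k(Q,Q')=[\,Q_\bullet/Q'_\bullet,\ \Sigma^k\E\,], \]
the group of maps in the homotopy category of diagrams. We also write it as $\E^k(Z(Q),Z(Q'))$. Taking $\E=\E_\Fa$ defines the four theories of Section 2, with their products.

The diagram $F_\bullet$ is objectwise contractible, so $\E^*(X(A))=\pi_{-*}\holim\E$. In particular, a positive energy representation defines a class in $\Kh^0(X(A))$, and the ring $\Kh^*(X(A))$ acts on $\Kc^*(Q,Q')$ for every pair.

If $(Q,Q')$ is proper, then $Q_\bullet/Q'_\bullet$ is built from one free cell for each cell outside $Q'$. A cell of dimension $p$ and type $J$ has $k$-th cohomology group $\pi_{p-k}\E(J)$. By Claim \ref{coeff}, the finite filtration by skeleta gives a convergent spectral sequence
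\begin{equation}\label{SS}
E_2^{p,*}=H^p_W(Q,Q';R_\Fa)[\beta^{\pm1}]\ \Longrightarrow\ \E_\Fa^{p+*}(Q,Q').
\end{equation}

\begin{remark}\label{compare}
Let $A$ be symmetrizable and $(Q,Q')$ proper. An equivariant map out of $Z(Q)/Z(Q')$ is the same as a map from $Q_\bullet/Q'_\bullet$ to the diagram of $K_J$-fixed points. So the theory of \cite{Ki1} is the one given by $\E(J)=\Kk^{K_J}$. The group $\pi_*\Kk^{K_J}$ is the free $\Z[\beta^{\pm1}]$-module on the irreducible $K_J$-modules occurring in $\mathcal H$ (see \cite[\S4]{Ki1} and its erratum). By Claims \ref{extremal}(b) and \ref{supports}(a), it equals $\Z[\Lambda]^{W_J}[\beta^{\pm1}]$.

We will prove Theorem \ref{general} for this diagram and for ours at once. That theorem gives a natural multiplicative isomorphism between the two theories on proper pairs, which justifies using the symbol $\Kth^*$ for both.
\end{remark}

\section{The representation ring}

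\noindent
The character of a positive energy bundle is $\ch E=\sum\mathrm{rank}(E_\nu)\,e^\nu$. It is invariant under each $r_j$, because $F_j$ is nonempty. So it lies in $\Rh(A)$ by \eqref{Rhat}. We show that it is a complete stable invariant, with a uniform bound on the stabilization needed. We do not claim that this bound is optimal.

\begin{thm}\label{stable}
Let $E$ and $E'$ be positive energy bundles on $X(A)$ with the same character. Choose $\gamma_1,\dots,\gamma_s\in P$ so that their weights lie in
\[ \Omega=\{\mu\in\Lambda\mid\mu^+\le\gamma_k\text{ for some }k\}, \]
and let $V=\bigoplus_{\lambda\in\Omega\cap D}L_\lambda$. Then for every integer $m\ge d/2$ there is an equivariant isomorphism
\[ E\oplus(X(A)\times V^{\oplus m})\ \cong\ E'\oplus(X(A)\times V^{\oplus m}). \]
\end{thm}

\begin{proof}
Note that $V$ is a positive energy representation whose set of weights is $\Omega$. Replace $E$ and $E'$ by the two stabilized bundles. Over the contractible space $F_J$, each of them is isomorphic to the constant $K_J$-bundle with fiber $\bigoplus_\mu L_J(\mu)^{\oplus m_{J,\mu}}$. The multiplicities are the same for both, as they are determined by the character. By Claim \ref{extremal}(b), we have $m_{J,\mu}\ge m$ for every $J$-dominant $\mu\in\Omega$, and no other $\mu$ occurs. So the fiberwise $K_J$-isomorphisms from $E$ to $E'$ form a trivial principal bundle over $F_J$, for the connected group
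\[ G_J=\prod_{\mu}GL(m_{J,\mu},\C). \]

Let $p\le 2m-1$, so that $p$ is in the stable range for every factor. If $p$ is even, then $\pi_pG_J=0$. If $p$ is odd, then $\pi_pG_J=\prod_\mu\Z$, and in particular $\pi_pG_\varnothing=\Z^\Omega$. The map $g\mapsto g\oplus\dots\oplus g$, with $k$ summands, is multiplication by $k$ on stable homotopy groups. Hence the inclusion $G_J\subseteq G_\varnothing$ sends $(a_\mu)$ to $\sum a_\mu\ch L_J(\mu)$. By Claim \ref{supports}(a) and its proof, this identifies $\pi_pG_J$ with $(\Z^\Omega)^{W_J}$.

We now construct the isomorphism over the skeleta of $F$, making it $K_J$-linear over each simplex of type $J$. This is consistent, since the type of a face contains that of the simplex. It can be done over the $1$-skeleton, because the groups $G_J$ are connected.

Suppose it has been done over the $p$-skeleton, where $1\le p\le d-1\le2m-1$. Each $(p+1)$-simplex $\sigma$ carries an obstruction $o(\sigma)\in\pi_pG_{J(\sigma)}$. No choice of base point or trivialization is involved, since $G_{J(\sigma)}$ is a connected group. If $p$ is even, there is no obstruction. If $p$ is odd, then under the identification above $o$ is the ordinary obstruction cochain for extending a $T$-linear isomorphism. It is therefore a cocycle. By Lemma \ref{acyclic}, it is the coboundary of a cochain $c$ with $c(\tau)\in\pi_pG_{J(\tau)}$. Alter the isomorphism on the interior of each $p$-simplex $\tau$ by $-c(\tau)$. It remains $K_{J(\tau)}$-linear, and the obstruction now vanishes. Since $F$ has dimension $d$, this completes the construction.
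\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The character is a ring homomorphism from the Grothendieck ring of positive energy bundles to $\Rh(A)$. It is surjective by the existence of constant bundles, and injective by Theorem \ref{stable}. Its inverse is $V\mapsto X(A)\times V$.

For the second statement, let $\Fa$ be the family of bounded sets. Then $R_\Fa$ is the directed union of the modules $\Z^\Omega$, with $\Omega$ bounded and $W$-invariant. By Lemma \ref{acyclic} and \eqref{Rhat}, the spectral sequence \eqref{SS} for $F$ is concentrated in the column $p=0$, where it equals $\Rh(A)[\beta^{\pm1}]$. So restriction to an orbit $K(A)/T$ is an isomorphism of rings from $\Kh^*(X(A))$ onto $\Rh(A)[\beta^{\pm1}]$. It sends the class of $V$ to $\ch V$.
\end{proof}

\section{The Thom isomorphism}

\noindent
We prove Theorem \ref{B}, apart from its last sentence, which is checked in Section 8. Let $\check R$ be the module of functions with thin support. The pinch map induces a homomorphism
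\[ \pi^*:\check R=\Kc^n(\Delta,\partial\Delta)\longrightarrow\Kc^n(\Delta,\Delta_\infty). \]
It is linear over $\Kh^0(X(A))=\Rh(A)$, which acts on $\check R$ by multiplication of characters. Define
\[ \Phi(f)(\nu)=\sum_{w\in W}(-1)^{l(w)}f(w\nu),\qquad f\in\check R,\quad\nu\in D_+. \]
The sum is finite, because the support of $f$ is thin.

\begin{claim}\label{Phi}
The group $\Kc^{n+1}(\Delta,\Delta_\infty)$ vanishes. The map $\pi^*$ is surjective, and $\pi^*(f)\mapsto\Phi(f)$ is an isomorphism from $\Kc^n(\Delta,\Delta_\infty)$ to the group of functions $D_+\to\Z$ with bounded support. The same holds for $\Ko$, with finite support in place of bounded support.
\end{claim}

\begin{proof}
The $W$-module $\check R$ is the directed union of the products $\prod_{\lambda\in B}\Z[W\lambda]$, as $B$ runs over the bounded subsets of $D\cap\Lambda^\circ$. For $\Ko$, we have the direct sum of the modules $\Z[W\lambda]$ instead. The functor $H^*_W(\Delta,\Delta_\infty;-)$ commutes with products, direct sums and directed unions. By Lemma \ref{top}, the spectral sequence \eqref{SS} is therefore concentrated in the top column $p=n$, and $\Phi$ identifies this column with the stated group. The edge map from top dimensional cochains is $\pi^*$.
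\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\chi=\sum m_\lambda\ch L_\lambda$ be an element of $\Rh(A)$. By linearity, $\chi\cdot\theta=\pi^*(\chi e^\rho)$. Since $\chi$ is $W$-invariant, we have
\[ \Phi(\chi e^\rho)(\nu)=\sum_w(-1)^{l(w)}\chi(w\nu-\rho)=\sum_w(-1)^{l(w)}\chi(\nu-w^{-1}\rho). \]
This is the coefficient of $e^\nu$ in $\chi\cdot\sum_w(-1)^{l(w)}e^{w\rho}$. Only the finitely many $\lambda\ge\nu-\rho$ in the support of $m$ contribute to it, and by \eqref{WK} it equals $m_{\nu-\rho}$.

A subset of $D$ is bounded if and only if its translate by $\rho$ is bounded. So Claim \ref{Phi} shows that $\chi\mapsto\chi\cdot\theta$ is an isomorphism from $\Rh(A)$ onto $\Kc^n(\Delta,\Delta_\infty)$. It also shows that $L_\lambda\cdot\theta=\pi^*(e^{\lambda+\rho})$, since both sides give the same function on $D_+$. Finally, the map $\Ko^n\to\Kc^n$ is the inclusion of the functions with finite support, and these correspond to $R(A)$.
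\end{proof}

\begin{remark}
An anti-invariant function on $\Lambda$ is determined by its values on $D_+$. So the computation above can be reversed, and the identity $L_\lambda\cdot\theta=\pi^*(e^{\lambda+\rho})$ is equivalent to the Weyl-Kac formula. In compact type, \cite[\S6]{Ki1} represents the right hand side by a family of cubic Dirac operators. We do not construct such a family in the other types.
\end{remark}

\section{Demazure modules and the cup product}

\noindent
In this section $\E$ is either our diagram for finite supports or, if $A$ is symmetrizable, the diagram $J\mapsto\Kk^{K_J}$. In both cases it is a diagram of ring spectra under $\KU$, with $\pi_*\E(J)=\Z[\Lambda]^{W_J}[\beta^{\pm1}]$.

For $N\subseteq I$ and a diagram of spaces $Y$, let $Y[N]$ be the subdiagram that agrees with $Y$ on the sets $J\subseteq N$ and is empty elsewhere. An $N$-module $M$ defines a class
\[ [M]\in\E^0(\mathrm{pt}[N])=\pi_0\holim_{J\in\gC,\,J\subseteq N}\E(J). \]
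This class is additive and multiplicative in $M$, it is compatible with shrinking $N$, and it restricts to $\ch M$ in each $\pi_0\E(J)$.

For our diagram, $[M]$ is given by the compatible family of restrictions of $M$. For the Fredholm diagram, note that an irreducible $N$-module of highest weight $\mu$ is isomorphic to the submodule of $L_{\mu^+}$ generated by $v_\mu$, by Claims \ref{orbits}(b) and \ref{extremal}(a). So $\mathcal H$ contains infinitely many copies of $M$, and the shift on these copies is a $K_N$-invariant Fredholm operator of index $M$. The stated properties hold because, by Schur's lemma, the index classifies such operators up to homotopy.

\medskip
\noindent
Let $(Q,Q')$ be a proper pair, and put $Q''=Q'\cup Q^{I-N}$. If $J\not\subseteq N$, then $Q_J\subseteq Q''$. So the quotient diagrams $Q[N]/Q''[N]$ and $Q_\bullet/Q''_\bullet$ are the same. For an $N$-module $M$, we define $\xi\mapsto\xi\cdot M$ to be the composite
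\begin{align*}
\KU^*(Q,Q'')\longrightarrow\E^*(Q[N],Q''[N])&\xrightarrow{\ \cdot[M]\ }\E^*(Q[N],Q''[N])\\
&=\E^*(Q,Q'')\longrightarrow\E^*(Q,Q'),
\end{align*}
where the first map is induced by the unit. This is additive in $M$ and natural in $(Q,Q')$, and it commutes with connecting homomorphisms.

It has two further properties. First, if $N\subseteq N_1$ and $M$ is the restriction of an $N_1$-module $M_1$, then
\begin{equation}\label{extend}
\xi\cdot M=\xi_1\cdot M_1,
\end{equation}
where $\xi_1$ is the image of $\xi$ in $\KU^*(Q,Q'\cup Q^{I-N_1})$. This is naturality for the inclusion $Q[N]\to Q[N_1]$. Second, if $M$ is an $N$-module and $M'$ is an $N'$-module, then
\begin{equation}\label{product}
(\xi\cdot M)(\eta\cdot M')=(\xi\eta)\cdot(M\otimes M'),
\end{equation}
where $M\otimes M'$ is regarded as an $(N\cap N')$-module. Indeed, the left side is the image of a relative cup product in $\E^*(Q,Q'\cup Q^{I-N}\cup Q^{I-N'})$. Restriction to $Q[N\cap N']$ is an isomorphism on this group, and there the product is $\xi\eta\,[M][M']$.

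\medskip
\noindent
Theorem \ref{C} is the case $(Q,Q')=(F,\varnothing)$ of the following result.

\begin{thm}\label{general}
For every proper pair $(Q,Q')$, the map
\[ \bigoplus_{\mu\in\Lambda}\KU^*(Q,Q'\cup Q^{I_\mu})\longrightarrow\E^*(Q,Q'),\qquad(\xi_\mu)\longmapsto\sum_\mu\xi_\mu\cdot M_\mu \]
is an isomorphism, and products are given by the formula of Theorem \ref{C}.
\end{thm}

\begin{proof}
By Claim \ref{extremal}(c), Lemma \ref{basis} applies to $b_\mu=\ch M_\mu$. Both sides of our map have long exact sequences for triples, and the map respects them. By induction on cells and the five lemma, we may assume that $Q-Q'$ is a single open cell, of dimension $p$ and type $J\in\gC$. The summand indexed by $\mu$ is then $\widetilde{\KU}{}^*(S^p)$ if $J\subseteq N_\mu$, and it is zero otherwise. The target is $\widetilde{\KU}{}^*(S^p)\otimes\Z[\Lambda]^{W_J}$, and the map is $\xi\mapsto\xi\otimes\ch M_\mu$ on each summand. It is an isomorphism by Lemma \ref{basis}.

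For the product, put $N=N_\mu\cap N_\nu$. The character of $M_\mu\otimes M_\nu$ is $W_N$-invariant. So by Lemma \ref{basis}, $c_{\mu,\nu}^\kappa=0$ unless $N\subseteq N_\kappa$, that is, unless $I_\kappa\subseteq I_\mu\cup I_\nu$. Since $N$-modules are determined by their characters, the equality
\[ M_\mu\otimes M_\nu=\sum_\kappa c^\kappa_{\mu,\nu}M_\kappa \]
holds in the Grothendieck group of $N$-modules. Now apply \eqref{product}, and then apply \eqref{extend} to each term.
\end{proof}

\section{Some related remarks}

\noindent
{\bf The compact type.}
Here $F=\Delta$ and $\Delta_\infty=\varnothing$, and $\KU^*(\Delta,\Delta^J)$ vanishes unless $J=\varnothing$ or $J=I$. So two kinds of weights contribute to Theorem \ref{C}.

If $I_\mu=\varnothing$, then $\mu$ is fixed by $W$, by Claim \ref{orbits}. The corresponding class restricts to $e^\mu$ on $K(A)/T$. If $I_\mu=I$, then $\mu\in D_+$ and $M_\mu$ is a line. The corresponding class is $\pi^*(e^\mu)$, which restricts to zero on $K(A)/T$.

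Hence $\tilde\Kth^*(X(A))$ is free over $\Z[\beta^{\pm1}]$ on the classes $\pi^*(e^\mu)$ with $\mu\in D_+$. By Claim \ref{Phi}, so is $\Ko^*(X(A))$. This proves the last sentence of Theorem \ref{B}, and it recovers Theorem \ref{Kit}.

\medskip
\noindent
{\bf Compact supports are necessary.}
Outside compact type, the pair in Theorem \ref{B} cannot be replaced by $X(A)$. In that case $F$ misses an interior point of $\Delta$, so the map $F/F^I\to\Delta/\partial\Delta$ is null-homotopic. All the classes $\pi^*(e^{\lambda+\rho})$ therefore restrict to zero on $X(A)$.

\medskip
\noindent
{\bf Stabilization is necessary.}
One might hope that every positive energy bundle on $X(A)$ is constant. This already fails for the loop group of $SU(2)$. Let $I=\{0,1\}$, $\delta=\alpha_0+\alpha_1$ and $q=e^{-\delta}$, and put $\varphi(q)=\prod_{i\ge1}(1-q^i)$. By \cite[Chapter 12]{Kac},
\[ \ch L_{\omega_0}=\varphi(q)^{-1}\sum_{k\in\Z}q^{k^2}e^{\omega_0+k\alpha_1}. \]
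Let $\mu=\omega_0+k\alpha_1$ be $\{j\}$-dominant, and put $b=\mu(h_j)+1$. Subtracting the multiplicities of adjacent weights, we find that the multiplicities of the modules $L_{\{j\}}(\mu-s\delta)$ in $L_{\omega_0}$ have generating function $q^{k^2}(1-q^b)/\varphi(q)$.

This series still has nonnegative coefficients after multiplication by $1-q^2$. That is clear if $b\ne2$, and for $b=2$ one uses $(1-q^2)/(1-q)=1+q$. So $\ch L_{\omega_0}-\ch L_{\omega_0-2\delta}$ is the character of a $K_{\{0\}}$-module, and also of a $K_{\{1\}}$-module. The space $F$ is an interval whose endpoints are the mirrors, and any $T$-isomorphism glues the two modules into a positive energy bundle. This bundle is not constant, since $L_{\omega_0-2\delta}$ has coefficient $-1$ in its character.

\medskip
\noindent
{\bf A nonzero cup product.}
In compact type, the product of two reduced classes is zero. In general it is not, even for indecomposable $A$. Let $I=\Z/5$, with $a_{i,i\pm1}=0$ and $a_{i,i\pm2}=-2$. Then $F$ is a pentagon with sides $F_i$. We regard it as a square whose two pairs of opposite sides are $F^{\{1,3\}}$ and $F^{\{2,4,5\}}$.

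The product of generators $\xi\in\KU^1(F,F^{\{1,3\}})$ and $\eta\in\KU^1(F,F^{\{2,4,5\}})$ then generates $\KU^2(F,\partial F)$. Take $\mu=\omega_1+\omega_3$ and $\nu=\omega_2+\omega_4+\omega_5$. The Demazure modules of dominant weights are lines, so Theorem \ref{C} gives
\[ (\xi\cdot M_\mu)(\eta\cdot M_\nu)=(\xi\eta)\cdot M_{\mu+\nu}\neq0. \]

\medskip
\noindent
{\bf The real form of $\mathrm E_{10}$.}
Write $I=I_0\sqcup\{a\}$, where $I_0$ is the affine subdiagram $\mathrm E_9$. The only non-spherical subsets are $I_0$ and $I$. The target of the map in Corollary \ref{E10} is $\E^*(F)$ for the diagram $\E(J)=\Kk^{K_J^\R}$.

For $J\in\gC$, every irreducible representation of $K_J^\R$ occurs in $\mathcal H$. To see this, note that it occurs in some $L_J(\mu)$ with $\mu\in P$. For $\omega=\sum_{i\notin J}\omega_i$, the character $e^{2s\omega}$ of $K_J$ is trivial on $K_J^\R$, and $\mu+2s\omega\in D$ for large $s$. So the construction of $\xi\cdot U$ in Section 7, and property \eqref{extend}, apply to all finite dimensional representations $U$ of $K_J^\R$. The construction commutes with restriction from $K_J$ to $K_J^\R$.

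\begin{proof}[Proof of Corollary \ref{E10}]
By the nerve lemma, $F^I$ is homotopy equivalent to the simplicial complex of nonempty spherical subsets. This complex is a cone with vertex $a$. Hence $\KU^*(F,F^J)=0$ unless $J=\varnothing$ or $J=I_0$. If $I_\mu=\varnothing$, then $\mu=0$, by Claim \ref{orbits} and the invertibility of $A$. So by Theorem \ref{C}, $\Kth^*(X(A))$ is the direct sum of the multiples of the unit and of $\tilde\Kth^*(X(A))$. The latter is spanned by the classes $\xi\cdot M_\mu$ with $\xi\in\KU^*(F,F^{I_0})$ and $N_\mu=\{a\}$.

It remains to show that $\xi\cdot U=0$ for every irreducible representation $U$ of $G=K^\R_{\{a\}}$. By \eqref{extend}, this holds for any representation that extends to $K^\R_{\{a,j\}}$ for some $j\in I_0$, because $\KU^*(F,F^{I_0-\{j\}})=0$.

Choose adjacent nodes $j,k\in I_0$, neither of which is adjacent to $a$. The elements $t_j=h_j(-1)$ and $t_k=h_k(-1)$ of $T$ are central in $G$, so each acts on $U$ by a sign. The circle $SO(2)$ belonging to the node $j$ is normal in $K^\R_{\{a,j\}}$, and it meets $G$ in $\{1,t_j\}$. It acts transitively on the real points of $K_{\{a,j\}}/K_{\{a\}}=\C P^1$, so together with $G$ it generates $K^\R_{\{a,j\}}$. Hence every representation of $G$ on which $t_j$ acts trivially extends to $K^\R_{\{a,j\}}$. The same holds for $k$.

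We may therefore assume that $t_j$ and $t_k$ both act on $U$ by $-1$. Then $U\otimes e^{-\omega_j}$ extends to $K^\R_{\{a,j\}}$. The two dimensional module $L_{\{a,j\}}(\omega_j)$ restricts to $e^{\omega_j}\oplus e^{\omega_j-\alpha_j}$ on $G$. Tensoring with it, we see that $U\oplus(U\otimes e^{-\alpha_j})$ extends to $K^\R_{\{a,j\}}$. Since $\alpha_j(h_k)=-1$, the element $t_k$ acts trivially on $U\otimes e^{-\alpha_j}$, so this summand extends to $K^\R_{\{a,k\}}$. Subtracting, we obtain $\xi\cdot U=0$.
\end{proof}

\begin{thebibliography}{DDJO}

\bibitem[D]{D} M. W. Davis, \emph{The cohomology of a Coxeter group with group ring coefficients}, Duke Math. J. 91 (1998), 297--314.

\bibitem[DDJO]{DDJO} M. W. Davis, J. Dymara, T. Januszkiewicz and B. Okun, \emph{Cohomology of Coxeter groups with group ring coefficients: II}, Algebr. Geom. Topol. 6 (2006), 1289--1318.

\bibitem[EM]{EM} A. D. Elmendorf and M. A. Mandell, \emph{Rings, modules, and algebras in infinite loop space theory}, Adv. Math. 205 (2006), 163--228.

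\bibitem[FHT]{FHT} D. S. Freed, M. J. Hopkins and C. Teleman, \emph{Loop groups and twisted K-theory II}, J. Amer. Math. Soc. 26 (2013), 595--644; \emph{III}, Ann. of Math. 174 (2011), 947--1007.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Ki1]{Ki1} N. Kitchloo, \emph{Dominant K-theory and integrable highest weight representations of Kac-Moody groups}, Adv. Math. 221 (2009), 1191--1226; arXiv:0710.0167. Erratum: \url{https://math.jhu.edu/~nitu/papers/KMErrata.pdf}.

\bibitem[Ki2]{Ki2} N. Kitchloo, \emph{Quantization of the modular functor and equivariant elliptic cohomology}, arXiv:1407.6698.

\bibitem[KM]{KM} N. Kitchloo and J. Morava, \emph{Thom prospectra for loopgroup representations}, arXiv:math/0404541.

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac-Moody groups, their flag varieties and representation theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

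\bibitem[LO]{LO} W. L\"uck and B. Oliver, \emph{The completion theorem in K-theory for proper actions of a discrete group}, Topology 40 (2001), 585--616.

\bibitem[Lu]{Lu} K. Luecke, \emph{Completed K-theory and equivariant elliptic cohomology}, arXiv:1904.00085.

\bibitem[Ma]{Ma} O. Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac-Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).

\bibitem[MS]{MS} D. McDuff and G. Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. 31 (1976), 279--284.

\end{thebibliography}

\end{document}
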